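\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tht}{\vartheta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title[Counting powered numbers]
{A short proof of the asymptotic formula for powered numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The asymptotic formula of Br\"udern and Robert for the number of $n\le x$ with
square-free kernel at most $n^\tht$ is derived, with its error term, from
Mertens' theorem and the trivial bound for the zeta function. The error term is
also shown to be best possible.
\end{abstract}

\maketitle

\section{Introduction}

Write $k(n)$ for the product of the primes dividing $n$. An $l$-th power
satisfies $k(n)\le n^{1/l}$, and Mazur \cite{M}, with the $abc$-conjecture in
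mind, suggested studying diophantine equations in which the powers are replaced
by arbitrary solutions of this inequality. He called these \emph{powered}
numbers. Their frequency is measured by
\[
S_\tht(x)=\#\{n\le x\colon k(n)\le n^\tht\}\qquad(0<\tht<1).
\]

The related count $N(x,y)$ of the $n\le x$ with $k(n)\le y$ is the subject of a
long memoir by Robert and Tenenbaum \cite{RT}. In a wide range it is asymptotic
to $yF(\log(x/y))$, where
\[
F(v)=\frac6{\pi^2}\sum_{m\ge1}\frac1{\psi(m)}\min\Big(1,\frac{e^v}m\Big),
\qquad \psi(m)=\prod_{p\mid m}(p+1).
\]
Building on that work, Br\"udern and Robert \cite[Theorem 1]{BR} evaluated
$S_\tht(x)$. Their formula involves the positive solution
$\alpha=\alpha_\tht(x)$ of
\begin{equation}\label{saddle}
\sum_p\frac{p^\alpha\log p}{(p^\alpha-1)\big(1+(p+1)(p^\alpha-1)\big)}
=(1-\tht)\log x,
\end{equation}
and our purpose is to give it a short, self-contained proof.

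\begin{thm}[Br\"udern and Robert]\label{main}
Fix $\tht\in(0,1)$. For $x\ge27$,
\begin{equation}\label{A}
S_\tht(x)=x^\tht F\big((1-\tht)\log x\big)\frac{\alpha_\tht(x)}\tht
\bigg(1+O\Big(\sqrt{\frac{\log\log x}{\log x}}\Big)\bigg),
\end{equation}
and as $x\to\infty$,
\begin{equation}\label{B}
S_\tht(x)\sim x^\tht F\big((1-\tht)\log x\big)\frac1\tht
\Big(\frac2{1-\tht}\Big)^{1/2}\big((\log x)\log\log x\big)^{-1/2}.
\end{equation}
\end{thm}

We comment first on equation \eqref{saddle}. For $\Re s>0$, let
\[
G(s)=\sum_{m\ge1}\frac1{\psi(m)m^s}=\prod_p\Big(1+\frac1{(p+1)(p^s-1)}\Big).
\]
The factor at $p$ is the quotient of $1-\frac p{p+1}p^{-s}$ and $1-p^{-s}$. Both
have positive real part, so the principal logarithm of the factor is
\begin{equation}\label{gp}
g_p(s)=\sum_{j\ge1}\frac{c_{p,j}}{p^{js}},\qquad
c_{p,j}=\frac{1-(1+1/p)^{-j}}j\in\Big(0,\frac1p\Big].
\end{equation}
Thus $G=e^g$, where $g=\sum_pg_p$ is a Dirichlet series with non-negative
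coefficients, and \eqref{saddle} says that $-g'(\alpha)=(1-\tht)\log x$. As $-g'$
decreases from $\infty$ to $0$ on the positive axis, $\alpha_\tht(x)$ is well
defined and continuous for $x>1$, and tends to $0$ as $x\to\infty$.

Next we compare the proofs. The argument in \cite{BR} draws on \cite{RT} for the
size of the saddle point (Lemme 6.6), for the decay of $G$ on vertical lines
(Lemme 8.5), and for the saddle-point evaluation of $F$ (Th\'eor\`eme 8.6), whose
proof is then repeated for a second integral. Tenenbaum \cite{T} has since
treated the problem by passing from $N(x,y)$ to $S_\tht(x)$. His deduction is
very short, but it starts from the estimates of \cite{RT} for the local behaviour
of $N(x,y)$, and these rest on the same saddle-point analysis.

We use no result from these papers. We do keep the framework of \cite{BR} and
\cite{RT}: the factorisation $n=lmk(m)$, Rankin's trick, and Mellin integrals on
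the line $\Re s=\alpha$. Three observations make the rest brief. First,
square-free numbers can be counted by a formula that remains valid for intervals
of length less than one, so no ranges have to be separated. Second, \eqref{A}
concerns only the \emph{ratio} of two integrals, and for this the crude relation
$g(s)\sim1/(s\log(1/\alpha))$ near $s=\alpha$ is enough. Its real version is
essentially due to de Bruijn \cite{dB}. When it is proved for complex $s$,
Cauchy's inequalities supply all that is needed about derivatives. Third, far
from the real axis, the positivity in \eqref{gp} allows us to discard all of
$G(s)$ except for six factors $\zeta(1+js)$, which we estimate trivially. (Using
positivity to bound an Euler product on a vertical line is a familiar device; see
for instance \cite{HT}.)

One more term in a Taylor expansion shows that the error in \eqref{A} has exactly
the stated order.

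\begin{thm}\label{sharp}
Fix $\tht\in(0,1)$. As $x\to\infty$,
\[
S_\tht(x)=x^\tht F\big((1-\tht)\log x\big)\frac{\alpha_\tht(x)}\tht
\bigg(1-(1+o(1))\sqrt{\frac{\log\log x}{32(1-\tht)\log x}}\bigg).
\]
\end{thm}

\section{Proof of Theorem \ref{main}}

We require two textbook estimates:
\begin{align}
\sum_{p>u}\frac1{p\log p}&\sim\frac1{\log u}&&(u\to\infty),\label{mertens}\\
\zeta(\sigma+\ii\tau)&\ll|\tau|^{-1}+\log(2+|\tau|)
&&(1<\sigma\le2,\ \tau\ne0).\label{zeta}
\end{align}
The first follows by partial summation from Mertens' formula
$\sum_{p\le u}(\log p)/p=\log u+O(1)$. For the second, see
\cite[Corollary 1.17]{MV}.

Implied constants may depend on $\tht$. The main term in \eqref{A} is positive
and continuous in $x$, so we may suppose that $x$ is large. Put
\[
\kappa=\frac\tht{1-\tht},\quad v=(1-\tht)\log x,\quad \alpha=\alpha_\tht(x),
\quad L=\log\frac1\alpha,\quad M=\frac1{\alpha L}.
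\]
Then $x^\tht=e^{\kappa v}$ and $g'(\alpha)=-v$. As $x\to\infty$, both $L$ and $M$
tend to infinity, and $\log(M/L^2)\sim L$. In particular,
$M^{-2}\le\alpha\le M^{-1}$.

We begin by expressing $S_\tht(x)$ as a series. Given $m$, define $h$ by
\[
\sum_{d\ge1}h(d)d^{-s}=\prod_{p\mid m}(1-p^{-s})\prod_{p\nmid m}(1-p^{-2s}).
\]
Then $1*h$ is the indicator function of the square-free numbers coprime to $m$.
Let $\beta=1-\alpha/2\ge3/4$. Since $0\le u-\lfloor u\rfloor\le u^\beta$ for all
$u>0$, the number of square-free $l\le Z$ coprime to $m$ is, for \emph{every}
$Z>0$,
\begin{equation}\label{sqf}
\sum_{d\ge1}h(d)\Big\lfloor\frac Zd\Big\rfloor
=\frac6{\pi^2}\frac{k(m)}{\psi(m)}Z
+O\Big(Z^\beta\prod_{p\mid m}(1+p^{-\beta})\Big).
\end{equation}

Each $n$ is uniquely of the form $lmk(m)$ with $l$ square-free and coprime to
$m$; here $m=n/k(n)$ and $lk(m)=k(n)$. The conditions $n\le x$ and
$k(n)\le n^\tht$ become
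\[
lk(m)\le\min(x/m,m^\kappa)=x^\tht w(m),\qquad
w(m)=\min\big(e^v/m,(e^v/m)^{-\kappa}\big).
\]
We take $Z=x^\tht w(m)/k(m)$ in \eqref{sqf} and sum over all $m$. Since
$w(m)\le1$, we have $w(m)^\beta\le w(m)^\alpha\le(e^v/m)^\alpha$, and therefore
\begin{equation}\label{SH}
S_\tht(x)=x^\tht\big(H+O(E)\big),
\end{equation}
where
\[
H=\frac6{\pi^2}\sum_{m\ge1}\frac{w(m)}{\psi(m)},\qquad
E=e^{\alpha v-\kappa\alpha v/2}
\prod_p\Big(1+\frac{p^{-\beta}(1+p^{-\beta})}{p^\alpha-1}\Big).
\]
Now $p^\beta(p^\alpha-1)=p(p^{\alpha/2}-p^{-\alpha/2})\ge\alpha p\log p$. Hence
the primes $p\le M/L^2$ contribute $O(L)$ each to the logarithm of the product,
and by \eqref{mertens} the others contribute at most $(1+o(1))M$ in total. Thus
\begin{equation}\label{E}
E\le\exp\big(\alpha v-\tfrac12\kappa\alpha v+M+o(M)\big).
\end{equation}

To compare $H$ with $F(v)$ we need some information on $g$, and this comes from
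a similar division of the primes.

\begin{lemma}\label{lem-g}
Uniformly for $\Re z\ge1/3$ and $|z|\le2\alpha^{-1/2}$, one has
\[
g(\alpha z)=M/z+o(M).
\]
\end{lemma}

\begin{proof}
Write $s=\alpha z$. If $1/\alpha<p\le\exp(L^2)$, then
$|s|\log p\le2\alpha^{1/2}L^2=o(1)$, while $p|s|\log p\ge L/3$. So
$(p+1)(p^s-1)=(1+o(1))ps\log p$ is large, and
\[
g_p(s)=\frac{1+o(1)}{sp\log p}
\]
uniformly. By \eqref{mertens}, these primes contribute
$(1+o(1))/(sL)=M/z+o(M)$. For the other primes we use the bound
\[
|g_p(s)|\le g_p(\alpha/3)\le\log\Big(1+\frac3{\alpha p\log p}\Big),
\]
which follows from \eqref{gp}. Those with $p\le M/L^2$ contribute $O(M/L)$. Over
those with $M/L^2<p\le1/\alpha$ or $p>\exp(L^2)$, the sum of $1/(p\log p)$ is
$o(1/L)$ by \eqref{mertens}, so they contribute $o(M)$.
\end{proof}

The lemma applies on the disc $|z-1|\le2/3$, so by Cauchy's inequality it may be
differentiated at $z=1$. This gives $\alpha v=-\alpha g'(\alpha)\sim M$, that is,
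$v\sim1/(\alpha^2L)$. It follows that $\log v\sim2L$, and hence
\begin{equation}\label{size}
\alpha\sim\sqrt{\frac2{v\log v}},\qquad M\sim\alpha v\sim\sqrt{\frac{2v}{\log v}}.
\end{equation}

From now on $t$ is real, $s=\alpha(1+\ii t)$, and
\[
\varphi(t)=\frac{e^{vs}G(s)}{e^{v\alpha}G(\alpha)}.
\]

\begin{lemma}\label{lem-phi}
There is a real number $b=1+o(1)$, independent of $t$, such that
\begin{equation}\label{near}
|\varphi(t)|\le e^{-Mt^2/2},\quad
\varphi(t)=e^{-bMt^2}+O\big(M|t|^3e^{-Mt^2/2}\big)\qquad(|t|\le\tfrac12).
\end{equation}
Moreover,
\begin{equation}\label{far}
\varphi(t)\ll\alpha^3\log^6(2+\alpha|t|)\qquad(|t|\ge\tfrac12).
\end{equation}
\end{lemma}

\begin{proof}
Since $g'(\alpha)=-v$, the equation
\[
g(\alpha z)-g(\alpha)+\alpha v(z-1)=M(z-1)^2q(z)
\]
defines a function $q$ that is holomorphic for $\Re z>0$ and real for real $z$.
We have
\[
\varphi(t)=\exp\big(-Mt^2q(1+\ii t)\big).
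\]
On the circle $|z-1|=2/3$, Lemma \ref{lem-g} and \eqref{size} give
$(z-1)^2q(z)=1/z-2+z+o(1)$, which is to say that
\begin{equation}\label{q}
q(z)=1/z+o(1).
\end{equation}
By the maximum principle, \eqref{q} holds inside the circle too. Put $b=q(1)$.
For $|t|\le1/2$ we have $\Re\,(1+\ii t)^{-1}\ge4/5$, so
$\Re q(1+\ii t)\ge1/2$. Also $q(1+\ii t)=b+O(|t|)$ by Cauchy's inequality. Since
$|e^A-e^B|\le|A-B|\max(|e^A|,|e^B|)$, this proves \eqref{near}.

For $1/2\le|t|\le\alpha^{-1/2}$, Lemma \ref{lem-g} gives
\[
\log|\varphi(t)|=-\frac{Mt^2}{1+t^2}+o(M)\le-\frac M6,
\]
which is stronger than \eqref{far}. Finally, let $|t|\ge\alpha^{-1/2}$. All terms
of the series
\[
-\log|\varphi(t)|=\sum_{j\ge1}\sum_p\frac{c_{p,j}}{p^{j\alpha}}
\big(1-\cos(j\alpha t\log p)\big)
\]
are non-negative, and we keep only those with $j\le6$. For these $j$ we have
$c_{p,j}=1/p+O(1/p^2)$, so the inner sum is
$\log\zeta(1+j\alpha)-\log|\zeta(1+js)|+O(1)$. By \eqref{zeta} and the inequality
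$\zeta(1+j\alpha)\ge1/(j\alpha)$,
\[
\varphi(t)\ll\prod_{j=1}^6\frac{|\zeta(1+js)|}{\zeta(1+j\alpha)}
\ll\big(\alpha^{1/2}\log(2+\alpha|t|)\big)^6.\qedhere
\]
\end{proof}

We can now make the comparison. For $a\ge0$ and $u>0$, the residue theorem gives
\[
\min(u,u^{-a})=\frac1{2\pi\ii}\int_{\Re s=\alpha}\frac{(1+a)u^s}{(a+s)(1-s)}\dd s.
\]
Take $u=e^v/m$, first with $a=0$ and then with $a=\kappa$, and sum over $m$ with
weight $1/\psi(m)$. Everything converges absolutely, and $\tht(1+\kappa)=\kappa$.
With $C=3\pi^{-3}\alpha e^{\alpha v}G(\alpha)$, we obtain
\begin{equation}\label{int}
\alpha F(v)=C\int_{-\infty}^\infty\frac{\varphi(t)\dd t}{(1+\ii t)(1-s)},\qquad
\tht H=C\int_{-\infty}^\infty\frac{\varphi(t)\dd t}{(1+s/\kappa)(1-s)}.
\end{equation}

In both integrals the factor multiplying $\varphi(t)$ is
$O(1/(1+\alpha^2t^2))$. By \eqref{far}, the range $|t|\ge1/2$ therefore
contributes $O(\alpha^2)=O(M^{-2})$. For $|t|\le1/2$ the two factors are
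$1-\ii t+O(t^2+\alpha)$ and $1+O(\alpha)$, respectively. We apply \eqref{near}.
Since $\int|t|^re^{-Mt^2/2}\dd t\ll M^{-(r+1)/2}$ for fixed $r\ge0$, and since
$te^{-bMt^2}$ is odd, we find that
\begin{gather*}
J:=\int_{-1/2}^{1/2}\varphi(t)\dd t\sim\sqrt{\frac\pi M},\qquad
\int_{-1/2}^{1/2}t\varphi(t)\dd t\ll M^{-3/2},\\
\int_{-1/2}^{1/2}(t^2+\alpha)|\varphi(t)|\dd t\ll M^{-3/2}.
\end{gather*}
Both integrals in \eqref{int} thus equal $J+O(M^{-3/2})$, and so
\begin{equation}\label{ratio}
\tht H=\alpha F(v)\big(1+O(1/M)\big),\qquad \alpha F(v)\sim C\sqrt{\pi/M}.
\end{equation}

Lemma \ref{lem-g} gives $G(\alpha)=e^{M+o(M)}$, so the second relation implies
that $\alpha F(v)=\exp(\alpha v+M+o(M))$. By \eqref{E} and \eqref{size}, it
follows that
\begin{equation}\label{Esmall}
E\ll\alpha F(v)e^{-\kappa M/3}.
\end{equation}
Inserting \eqref{ratio} and \eqref{Esmall} into \eqref{SH}, we arrive at
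\[
S_\tht(x)=x^\tht F(v)\frac\alpha\tht\big(1+O(1/M)\big).
\]
In view of \eqref{size}, this contains both \eqref{A} and \eqref{B}. \qed

\section{Proof of Theorem \ref{sharp}}

We keep the notation of the previous section. By \eqref{q} and Cauchy's
inequalities, $q'(1)=-1+o(1)$ and $q(1+\ii t)=b+\ii q'(1)t+O(t^2)$ for
$|t|\le1/2$. In this range, Taylor's formula for the exponential refines
\eqref{near} to
\[
\varphi(t)=e^{-bMt^2}\big(1-\ii q'(1)Mt^3\big)
+O\big((Mt^4+M^2t^6)e^{-Mt^2/2}\big).
\]
In the same range, the factors multiplying $\varphi(t)$ in \eqref{int} differ by
\[
\frac1{(1+s/\kappa)(1-s)}-\frac1{(1+\ii t)(1-s)}=\ii t+t^2+O(|t|^3+\alpha).
\]
We multiply these expansions and integrate. The odd terms disappear, and the
range $|t|\ge1/2$ contributes $O(M^{-2})$ as before. Since $\alpha=o(1/M)$, this
gives
\begin{align*}
\frac{\tht H-\alpha F(v)}C
&=\int_{-1/2}^{1/2}\big(t^2+q'(1)Mt^4\big)e^{-bMt^2}\dd t
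+O\big(M^{-2}+\alpha M^{-1/2}\big)\\
&=\Big(\frac12-\frac34+o(1)\Big)\sqrt\pi\,M^{-3/2}.
\end{align*}
By \eqref{SH}, \eqref{ratio} and \eqref{Esmall}, we conclude that
\[
S_\tht(x)=x^\tht F(v)\frac\alpha\tht\Big(1-\frac{1+o(1)}{4M}\Big),
\]
and Theorem \ref{sharp} follows from \eqref{size}. \qed

\end{document}
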